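\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Klein--Gordon equations in the energy space on Zoll manifolds]{Dynamics of nonlinear Klein--Gordon equations\\ in the energy space on Zoll manifolds}
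\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of size $\eps\ll1$ in $H^1\times L^2$ to nonlinear Klein--Gordon equations on spheres and Zoll manifolds, for every integer power which is energy subcritical or critical. For almost every mass, the low harmonic energies vary by $O(\eps^p)$, where $p$ is the degree of the Hamiltonian, for times $\eps^{-c\log\log(1/\eps)}$. For polynomial times, only countably many masses have to be excluded. Even on $\Sp^2$, this improves the time scale and the error in a theorem of Bernier, Gr\'ebert and Rivi\`ere. We also show that the restriction to low modes is necessary: for the cubic equation on $\Sp^2$ and every mass, a fixed fraction of the energy can move to an initially empty eigenspace in a time of order $\eps^{-12}$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

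A free scalar field on a compact Riemannian manifold $\M$ obeys the equation $\partial_t^2\Phi=\Delta\Phi-\mu\Phi$, where $\mu>0$ is called the \emph{mass}. In the variable
\begin{equation}\label{eq:u}
u:=\Lambda\Phi+i\Lambda^{-1}\partial_t\Phi,\qquad \Lambda:=(\mu-\Delta)^{1/4},
\end{equation}
it becomes $i\partial_tu=\Lambda^2u$. Let $\Sigma$ be the set of eigenvalues of $-\Delta$ and let $\Pi_\lambda$ be the projector on the eigenspace of $\lambda\in\Sigma$. Each component $\Pi_\lambda u$ rotates with frequency $\omega_\lambda:=\sqrt{\lambda+\mu}$. Hence, for every nonempty finite set $A\subset\Sigma$, the linear flow preserves the \emph{harmonic energy}, or \emph{super-action},
$$
\E_A(t):=\sum_{\lambda\in A}\omega_\lambda\|\Pi_\lambda\Phi(t)\|_{L^2}^2+\omega_\lambda^{-1}\|\Pi_\lambda\partial_t\Phi(t)\|_{L^2}^2=\sum_{\lambda\in A}\|\Pi_\lambda u(t)\|_{L^2}^2=:J_A(u(t)).
$$
We measure how high and how isolated $A$ is by
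$$
N_A:=2+\max A+\dist(A,\Sigma\setminus A)^{-1}.
$$
On the sphere $\Sp^d$ we write $\E_\ell$ when $A=\{\ell(\ell+d-1)\}$. In that case $N_A\approx\langle\ell\rangle^2$.

Throughout the paper, $\M$ is a \emph{Zoll manifold} of dimension $d\geq1$: it is smooth, compact, connected, without boundary, and its geodesics are closed with a common length, normalized to $2\pi$. By a theorem of Weinstein and Colin de Verdi\`ere \cite{Wei77,CdV79}, there is an integer $\beta$ such that $\Sigma$ lies within a bounded distance of $\{(k+\beta/4)^2 : k\in\mathbb{N}\}$. We only use the consequence
\begin{equation}\label{eq:zoll}
\forall\lambda\in\Sigma,\qquad \dist\big(\sqrt\lambda,\tfrac14\Z\big)\lesssim\langle\lambda\rangle^{-1/2}.
\end{equation}

We ask for how long the harmonic energies survive in the nonlinear equation
\begin{equation}\label{eq:KG}\tag{KG}
\partial_t^2\Phi=\Delta\Phi-\mu\Phi+g(x)\Phi^{p-1},
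\end{equation}
where $g\in L^\infty(\M;\R)$ and $p$ is an integer such that
$$
p\geq3\qquad\text{and}\qquad p(d-2)\leq 2d.
$$
So $p$ is arbitrary if $d\leq2$, and the energy critical cases $(d,p)=(3,6),(4,4),(6,3)$ are included. We set
$$
\eps:=\|\Phi(0)\|_{H^1}+\|\partial_t\Phi(0)\|_{L^2}.
$$
If $\eps$ is small, the solution is global and remains of size $\eps$ (see Proposition \ref{prop:GWP}).

For smooth solutions and smooth $g$, the question was treated by Bambusi, Delort, Gr\'ebert and Szeftel \cite{BDGS07}. On spheres, their analysis gives the following, as formulated in \cite{BGRi21}. For almost every $\mu$, every $r$ and every $s\geq s_0(r)$, if $\eps_s:=\|u(0)\|_{H^s}$ is small enough, then
\begin{equation}\label{eq:BDGS}
|t|\leq\eps_s^{-r}\quad\Rightarrow\quad\sum_{\ell}\langle\ell\rangle^{2s}|\E_\ell(t)-\E_\ell(0)|\lesssim\eps_s^p.
\end{equation}
The energy space corresponds to $s=1/2$, far below $s_0(r)$. There, Bernier, Gr\'ebert and Rivi\`ere \cite[Thm.~1.1]{BGRi21} proved that on $\Sp^2$, for almost every $\mu$, every fixed $r\geq p$, every $\nu>0$ and $\eps$ small enough,
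\begin{equation}\label{eq:BGR}
|t|<\eps^{-r}\quad\Rightarrow\quad|\E_\ell(t)-\E_\ell(0)|\lesssim_{r,\nu}\langle\ell\rangle^{\alpha_r}\eps^{p-\nu}
\end{equation}
for some exponent $\alpha_r$. They attribute the loss $\eps^{-\nu}$ to the fact that $H^1(\Sp^2)$ is not an algebra. They leave open the case of Zoll surfaces and that of higher dimensions, where the failure of the algebra property is a more serious obstacle. Our main result removes the loss, covers all these cases, and is uniform in $r$.

\begin{theorem}\label{thm:main}
There is $\alpha>1$, depending only on $(d,p)$, with the following property. For almost all $\mu>0$ and all $g\in L^\infty(\M;\R)$, there is $C>1$ such that, for every nonempty finite $A\subset\Sigma$ and every integer $r\geq1$, provided that $\eps\leq(CN_A)^{-\alpha^r}$, the solution to \eqref{eq:KG} satisfies
$$
|t|\leq\eps^{-r}\quad\Rightarrow\quad|\E_A(t)-\E_A(0)|\leq(CN_A)^{\alpha}\,\eps^p.
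$$
\end{theorem}

To compare with \eqref{eq:BGR}, note that $\E_A(t)\lesssim\eps^2$ always holds, and that $\eps^2\leq (CN_A)^{(p-2)\alpha^r}\eps^p$ when the smallness condition fails. Up to increasing $C$, we thus have
$$
|t|\leq\eps^{-r}\quad\Rightarrow\quad|\E_A(t)-\E_A(0)|\leq(CN_A)^{p\alpha^r}\eps^p
$$
for all $A$, all $r$ and all $\eps$ below a threshold which does not depend on $r$. On $\Sp^2$, this is \eqref{eq:BGR} with $\nu=0$ and an explicit growth of $\alpha_r$. Letting $r$ depend on $\eps$, we go beyond polynomial times. We state the outcome on spheres for simplicity.

\begin{corollary}\label{cor:main}
Let $\M=\Sp^d$. There is $c>0$, depending only on $(d,p)$, such that the following holds for almost all $\mu>0$, all $g\in L^\infty$ and $\eps$ small enough. Set $L_\eps:=\exp\sqrt{\log\eps^{-1}}$. For all $|t|\leq\eps^{-c\log\log(1/\eps)}$, we have
$$
\forall\ell\leq L_\eps,\qquad|\E_\ell(t)-\E_\ell(0)|\lesssim\langle\ell\rangle^{2\alpha}\eps^p,
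$$
$$
\forall s<\tfrac12,\qquad\sum_\ell\langle\ell\rangle^{2s}|\E_\ell(t)-\E_\ell(0)|\lesssim_s L_\eps^{2s-1}\eps^2.
$$
\end{corollary}

If the dependence on $A$ and $r$ is not tracked, no Diophantine condition is needed.

\begin{theorem}\label{thm:countable}
For all $\mu>0$ outside a countable set, all $g\in L^\infty$ and all nonempty finite $A\subset\Sigma$, there is $C_A>0$ such that, for every $r\geq1$ and $\eps$ small enough (depending on $\mu,g,A,r$),
$$
|t|\leq\eps^{-r}\quad\Rightarrow\quad|\E_A(t)-\E_A(0)|\leq C_A\,\eps^p.
$$
On spheres, this holds for every transcendental $\mu$.
\end{theorem}

The natural goal beyond these statements is to control all the modes at once, that is, to prove \eqref{eq:BDGS} with $s=1/2$. Numerical simulations on the circle \cite{CHL08,AKB24} point in this direction. On $\Sp^2$ this is false, even with $o(\eps^2)$ in place of $\eps^p$, and no choice of the mass helps.

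\begin{theorem}\label{thm:unstable}
Let $\M=\Sp^2$ and $p=4$, let $g$ be a nonzero constant, and let $\mu>0$ be arbitrary. There is $c>0$ such that, for every large integer $N$, there are a solution to \eqref{eq:KG} and a time $t_N$ with the following properties. The initial data are sums of spherical harmonics of degrees $N$ and $N+1$, and
$$
\eps\approx N^{-1/4},\qquad t_N\approx\eps^{-12},\qquad\E_{N+2}(0)=0,\qquad N\,\E_{N+2}(t_N)\geq c\,\eps^2.
$$
\end{theorem}

So the range $s<1/2$ in Corollary \ref{cor:main} is optimal, and so is the same range in the orbital stability result \cite[Cor.~1.2]{BGRi21}. These solutions satisfy $\eps_s\approx N^{s-3/4}$ and $N^{2s}\E_{N+2}(t_N)\gtrsim\eps_s^2$. Hence, for every $s<3/4$, \eqref{eq:BDGS} fails as soon as $r>12/(3-4s)$.

\subsection*{Further bibliographical comments}
Long time stability of smooth solutions by normal forms goes back to \cite{Bou96,Bam03}. See \cite{BBGI25} for almost global existence of smooth solutions on general compact manifolds. The idea of protecting only the low super-actions, by means of small divisor estimates involving the smallest index, is due to Bernier and Gr\'ebert \cite{BG21}. They applied it to Klein--Gordon equations in dimension one, and it was developed in \cite{BGRi21,AK22,AKB24}.

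Apart from \cite{BGRi21}, the closest work is that of Bernier, Gr\'ebert and Robert \cite{BGRo23} on the quintic Schr\"odinger equation on the circle. They introduced Strichartz estimates in Birkhoff normal forms, through a pair of norms with logarithmic losses. They also reached times $\eps^{-c\log\log(1/\eps)}$, with a loss $\eps^{-\nu}$, from a doubly exponential non-resonance condition which they verify for potentials depending on infinitely many random parameters. We are not aware of an earlier improvement of \eqref{eq:BGR}, or of an analogue in dimension $d\geq3$.

\subsection*{Comments about the results}
$\bullet$ The set $A$ may be a spectral cluster or a single eigenvalue. If this eigenvalue is simple, $\E_A$ is a true action. The preservation of the low actions on generic Zoll manifolds was asked about in \cite{BGRi21}. We obtain it for every simple eigenvalue of every Zoll manifold.

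\noindent$\bullet$ The factor $N_A^\alpha$ in Theorem \ref{thm:main} cannot be replaced by a constant in general: on $\Sp^4$ it has to grow at least like $\ell^{1/2}$ (Proposition \ref{prop:S4}).

\noindent$\bullet$ The doubly exponential small divisor bound behind Theorem \ref{thm:main} has the optimal form (Remark \ref{rem:sharp}). However, we do not prove that the time scale of Corollary \ref{cor:main} is optimal for the dynamics. We also do not know whether $\alpha_r$ in \eqref{eq:BGR} can be taken bounded, or whether \eqref{eq:BDGS} holds for all $r$ with one large value of $s$.

\subsection*{Comments about the proof}
We never estimate the coefficients of a Hamiltonian, so the random eigenbasis of \cite{BGRi21} is not needed. A Hamiltonian is measured by the $L^1_t$ norm of its vector field along linear solutions. Strichartz estimates bound this norm for the nonlinearity, and the usual transference argument (see \cite[\S2.6]{Tao06}) propagates it through Poisson brackets. This is in the spirit of \cite{BGRo23}, but no logarithm is lost, and this gives the exponent $p$ and the critical cases. The cohomological equations are solved by integrating in time against a filter, a device familiar from quasi-adiabatic continuation \cite{HW05}. We then build approximate first integrals, as in \cite{GG78,Bou96}, rather than a change of variables.

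For the small divisors, we combine derivatives with respect to the mass \cite{Bam03,DS04} with the induction on the number of modes of \cite{BG21}. The new point is to run the two inductions simultaneously, in a linear total number of steps.

The proof of Theorem \ref{thm:unstable} uses harmonics concentrated on the equator, as in \cite{BGT02}. A discrete symmetry and two conservation laws keep the solution concentrated for all times.

\subsection*{Notations}
Unless otherwise stated, constants depend only on $\M$, $p$, $\mu$ and $g$. We write $U(t):=e^{-it\Lambda^2}$ and equip $H^{1/2}=H^{1/2}(\M;\mathbb{C})$ with the norm $\|u\|:=\|\Lambda u\|_{L^2}$. Thus $U(t)$ is an isometry and $\|u(0)\|\approx\eps$.

\section{Good masses}\label{sec:mass}

A \emph{word} of length $k$ is a list $w=((\sigma_1,\lambda_1),\dots,(\sigma_k,\lambda_k))$ with $\sigma_j=\pm1$ and $\lambda_j\in\Sigma$. Its small divisor and its charge on $A$ are
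$$
\Omega(w):=\sum_{j}\sigma_j\omega_{\lambda_j},\qquad q_A(w):=\sum_{j:\,\lambda_j\in A}\sigma_j.
$$
The only arithmetic quantity that we need is
$$
\delta_n(A):=\inf\big(\{1\}\cup\{|\Omega(w)| : w\text{ has length at most }n\text{ and }q_A(w)\neq0\}\big).
$$
It is nonincreasing in $n$.

\begin{proposition}\label{prop:mass}
\emph{(i)} For all $\mu>0$ outside a countable set, $\delta_n(A)>0$ for all $n$ and $A$. On spheres, this holds for every transcendental $\mu$.

\emph{(ii)} Let $\kappa:=4(d+8)^2$. For almost all $\mu>0$ there is $C>1$ such that, for all $n\geq1$ and all $A$,
$$
\delta_n(A)\geq(CN_A)^{-\kappa^n}.
$$
\end{proposition}

Set $h(\lambda):=2+\sqrt\lambda$ and $h(w):=\prod_jh(\lambda_j)$. By \eqref{eq:zoll}, there is $C_\mu\geq1$ such that
\begin{equation}\label{eq:tail}
\omega_\lambda^{-1}\leq C_\mu/h(\lambda)\qquad\text{and}\qquad\dist(\omega_\lambda,\tfrac14\Z)\leq C_\mu/h(\lambda).
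\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:mass} (i)]
Let $(k_\lambda)$ be a nonzero, finitely supported family of integers. The analytic function $\mu\mapsto\sum k_\lambda\sqrt{\lambda+\mu}$ is not constant. Indeed, if $\lambda_0$ is the smallest point of the support, its derivative extends to $(-\lambda_0,\infty)$ and is unbounded near $-\lambda_0$. So the masses for which one of these functions takes a value $c\in\frac14\Z$ form a countable set. On spheres, such a mass is algebraic: it is a root of the product of $\sum\pm k_\lambda\sqrt{\lambda+\mu}-c$ over all choices of signs, which is a nonzero polynomial with rational coefficients.

Now assume that $\delta_n(A)=0$, and take words with nonzero charge whose small divisors tend to $0$. After extraction, the length and the signs are fixed, and each $\lambda_j$ either is constant or tends to infinity. The constant entries carry the charge, so they define a nonzero family $(k_\lambda)$. By \eqref{eq:tail}, $\sum k_\lambda\omega_\lambda\in\frac14\Z$. Hence $\mu$ belongs to the above countable set.
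\end{proof}

To prove (ii), we set for $l\geq0$
$$
G_l(w):=\sum_j\sigma_j\omega_{\lambda_j}^{1-2l},\qquad\text{so that}\qquad G_0=\Omega,\quad\partial_\mu G_l=(\tfrac12-l)\,G_{l+1}.
$$
We also set $a_0(w):=\dist(G_0(w),\frac14\Z)$ and $a_l(w):=|G_l(w)|$ for $l\geq1$. The first lemma says that one of the $a_l$ is not too small, however high the modes outside $A$ are.

\begin{lemma}\label{lem:interp}
For every $\mu>0$ there is $C>1$ such that, if $w$ has length $k$ and $q_A(w)\neq0$, then $\max_{1\leq l\leq k}a_l(w)\geq(CN_A)^{-3k}$.
\end{lemma}

\begin{proof}
Consider the nodes $x_j:=(\lambda_j+\mu)^{-1}\in(0,1/\mu]$. Call $x_j$ an $A$-node if $\lambda_j\in A$. If $\lambda\in A$, $\lambda'\in\Sigma\setminus A$ and $y:=|\lambda-\lambda'|\geq1/N_A$, then
$$
\Big|\frac1{\lambda+\mu}-\frac1{\lambda'+\mu}\Big|\geq\frac{y}{(\lambda+\mu)(\lambda+\mu+y)}\gtrsim N_A^{-3}.
$$
So there is $\Gamma\geq1$, with $\Gamma\lesssim N_A^3$, such that the $A$-nodes are at least $1/\Gamma$ and lie at distance at least $2/\Gamma$ from the other nodes.

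Let $f(x):=x^{-1/2}$ on the $A$-nodes and $f:=0$ on the others. We claim that any divided difference of $f$ on $i+1$ distinct nodes is bounded by $\Gamma^{i+1}$. If all of them are $A$-nodes, this follows from the mean value theorem, since the $i$-th derivative of $x^{-1/2}$ is bounded by $i!\,x^{-i-1/2}$. If none is, the divided difference vanishes. Otherwise, we apply the recursion formula for divided differences to one node of each kind, and we conclude by induction on $i$.

By Newton's formula, $f$ is interpolated on the nodes by a polynomial $\sum_{l=1}^kc_lx^{l-1}$ with
$$
\sum_l|c_l|\leq\sum_{i<k}\Gamma^{i+1}(1+1/\mu)^i\leq(CN_A)^{3k}.
$$
Finally, $\sum_lc_lG_l(w)=\sum_j\sigma_j\omega_{\lambda_j}^{-1}f(x_j)=q_A(w)$ is a nonzero integer.
\end{proof}

The second lemma passes from $a_{l+1}$ to $a_l$, with an exponent which does not depend on the length of the word.

\begin{lemma}\label{lem:BC}
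Let $D:=d+6$. For almost all $\mu>0$ there is $B_*$ such that the following holds for every integer $B\geq B_*$. If $h(w)\leq B$, and if $l\geq0$ and the length of $w$ are at most $\sqrt{\log B}$, then
$$
a_{l+1}(w)\geq\frac1{2B}\quad\Rightarrow\quad a_l(w)\geq B^{-D}.
$$
\end{lemma}

\begin{proof}
We let $\mu$ vary in a compact interval $I\subset(0,\infty)$ and let $B\to\infty$. By Weyl's law, $S:=\sum_\lambda h(\lambda)^{-d-1}$ is finite. So the number of words under consideration is at most
$$
B^{d+1}\sum_{k\leq\sqrt{\log B}}(2S)^k=B^{d+1+o(1)}.
$$
Fix $w$ and $l$, and let $f:=G_l(w)-c$. Here $c=0$ if $l\geq1$. If $l=0$, then $c$ is any point of $\frac14\Z$ within distance $1$ of the range of $G_0(w)$ on $I$. There are $B^{o(1)}$ choices of $(l,c)$. Moreover $|f''|\leq B^{o(1)}\leq B$ on $I$.

If the implication fails at $\mu$, one of these functions satisfies $|f'(\mu)|\geq1/(4B)$ and $|f(\mu)|<B^{-D}$. Cut $I$ into $O(B^2)$ intervals of length at most $1/(8B^2)$. On an interval containing such a point, $|f'|\geq1/(8B)$ everywhere, so $\{|f|<B^{-D}\}$ has measure at most $16B^{1-D}$ there. The masses in $I$ for which the implication fails at level $B$ therefore have measure at most $B^{d+4-D+o(1)}=B^{-2+o(1)}$. The Borel--Cantelli lemma concludes the proof.
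\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mass} (ii)]
Let $\mu$ be as in Lemma \ref{lem:BC}. Let $w$ have length $k\leq n$ and $q_A(w)\neq0$. We order it so that $\lambda_1\leq\dots\leq\lambda_k$, and we denote by $w_j$ the word made of its first $j$ entries. Set $B_0:=\lceil CN_A\rceil^{3n^2}$. Here $C$, independent of $n$ and $A$, exceeds the constant of Lemma \ref{lem:interp} and is so large that
$$
B_0\geq B_*,\qquad\sqrt{\log B_0}\geq n,\qquad B_0\geq2nC_\mu.
$$
We call a triple of integers $(j,l,B)$, with $0\leq j,l\leq k$ and $B\geq B_0$, \emph{admissible} if
$$
h(w_j)\leq B\qquad\text{and}\qquad a_l(w)\geq1/B.
$$
By Lemma \ref{lem:interp}, some triple $(0,l,B_0)$ is admissible. We claim that if $(j,l,B)$ is admissible and $l\geq1$, then $(j+1,l,B^{D+2})$ or $(j,l-1,B^{D+2})$ is admissible.

If $j<k$ and $h(\lambda_{j+1})\leq B^{D+1}$, the first triple is admissible. Otherwise, $h(\lambda_i)>B^{D+1}$ for all $i>j$. By \eqref{eq:tail}, we then have $\omega_{\lambda_i}\geq1$ for $i>j$ and
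$$
\forall l'\geq0,\qquad|a_{l'}(w)-a_{l'}(w_j)|\leq nC_\mu B^{-D-1}\leq\tfrac12B^{-D}.
$$
In particular $a_l(w_j)\geq1/(2B)$. Lemma \ref{lem:BC} gives $a_{l-1}(w_j)\geq B^{-D}$, and so $a_{l-1}(w)\geq\frac12B^{-D}\geq B^{-D-2}$. This proves the claim.

After at most $2n$ steps we reach $l=0$. Therefore
$$
|\Omega(w)|\geq a_0(w)\geq B_0^{-(D+2)^{2n}}.
$$
Since $3n^2\leq4^n$, the result follows.
\end{proof}

\begin{remark}\label{rem:sharp}
The double exponential cannot be avoided. Let $\M=\Sp^2$, $\mu\neq1/4$ and $A=\{\ell_*(\ell_*+1)\}$. The numbers $y_\ell:=\omega_{\ell(\ell+1)}-\ell-\frac12$ satisfy $|y_\ell|\approx\langle\ell\rangle^{-1}$ and $|y_\ell-y_{\ell+1}|\lesssim y_\ell^2$. So, for every small $y\neq0$, there are $\ell\approx1/|y|$ and a sign such that $|y\pm y_\ell|\lesssim y^2$. Start from $y_{\ell_*}$, make it small by adding a fixed number of terms $\pm y_\ell$ with $\ell\neq\ell_*$, and iterate. The resulting small divisor is close to a point of $\frac12\Z$. Every such point is a limit of signed sums of at most three frequencies tending to infinity. Hence $\delta_n(A)\leq\exp(-2^{n-n_0})$ for $n\geq n_0$, where $n_0$ depends on $\mu$ and $\ell_*$.
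\end{remark}

\section{Hamiltonian formalism}\label{sec:ham}

\subsection{Functional setting}
In the variable \eqref{eq:u}, the equation \eqref{eq:KG} reads
\begin{equation}\label{eq:schro}
\partial_tu=-i\Lambda^2u+F(u),\qquad F(u):=i\Lambda^{-1}\big(g\,(\Lambda^{-1}\Re u)^{p-1}\big).
\end{equation}
Its Hamiltonian is $H=Z_2+P$, where
$$
Z_2(u):=\frac12\|u\|^2,\qquad P(u):=-\frac1p\int_\M g\,(\Lambda^{-1}\Re u)^p.
$$
Since $H^1\subset L^p$, it is a continuous polynomial on $H^{1/2}$.

In this section and the next one, we work on the finite dimensional real vector space $V_M:=\Pi_{\leq M}H^{1/2}$, where $\Pi_{\leq M}:=\sum_{\lambda\leq M}\Pi_\lambda$. \emph{No constant will depend on $M$.} For real polynomials $K,K'$ on $V_M$, we set
$$
X_K:=-i\nabla K,\qquad\{K,K'\}=\ad_KK':=\dd K'(X_K),
$$
where the gradient refers to the real scalar product of $L^2$. Then $X_P=\Pi_{\leq M}F$ and
\begin{equation}\label{eq:commutator}
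X_{\{K,K'\}}=\dd X_{K'}(X_K)-\dd X_K(X_{K'}).
\end{equation}
We write $K_t:=K\circ U(t)$. As $U(t)$ is the flow of $Z_2$, we have
$$
X_{K_t}=U(-t)X_K\circ U(t),\qquad\{K,K'\}_t=\{K_t,K'_t\},\qquad\partial_tK_t=\{Z_2,K\}_t.
$$

\begin{definition}
Let $K$ be homogeneous of degree $n\geq2$. Let $\widehat K$ be the symmetric $(n-1)$-linear map such that $\widehat K(u,\dots,u)=X_K(u)$. With suprema taken over all $\mathbf u=(u_1,\dots,u_{n-1})$ such that $\|u_j\|\leq1$, we set
$$
|K|:=\sup_{\mathbf u}\|\widehat K(\mathbf u)\|,\qquad\|K\|_\sH:=\sup_{\mathbf u}\int_0^1\|\widehat{K_t}(\mathbf u)\|\,\dd t,
$$
$$
\|K\|_\sC:=|K|+\|\{Z_2,K\}\|_\sH.
$$
We also denote by $[K]$ the norm, on $(V_M,\|\cdot\|)$, of the symmetric $n$-linear form associated with $K$.
\end{definition}

These quantities do not change when $K$ is replaced by $K_t$.

\subsection{Multilinear estimates}
We recall the Strichartz estimates on compact manifolds (see \cite{Kap90} and \cite[Thm.~1]{CDM23}). If $d\geq3$, $2\leq a,b<\infty$ and $\frac2a+\frac{d-1}b\leq\frac{d-1}2$, then
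$$
\|U(t)f\|_{L^a([0,1];L^b)}\lesssim\|f\|_{H^\gamma},\qquad\gamma=\frac d2-\frac db-\frac1a.
$$
For $d=3,4,5,6$ we take respectively $(a,b)=(5,10),(3,6),(4,4),(2,4)$. In each case $\gamma=1$, $a\geq p-1$ and $b\geq2p-2$. For $d\leq2$ we use the Sobolev embedding instead. In all cases, we get
\begin{equation}\label{eq:strichartz}
\|\Lambda^{-1}\Re\,U(t)u\|_{L^{p-1}([0,1];L^{2p-2})}\lesssim\|u\|.
\end{equation}

\begin{lemma}\label{lem:P}
We have $\|P\|_\sH\lesssim1$.
\end{lemma}

\begin{proof}
With $\Phi_j(t):=\Lambda^{-1}\Re\,U(t)u_j$, we have $\|\widehat{P_t}(\mathbf u)\|=\|\Pi_{\leq M}(g\,\Phi_1\cdots\Phi_{p-1})\|_{L^2}$. We conclude by H\"older's inequality and \eqref{eq:strichartz}.
\end{proof}

\begin{proposition}\label{prop:poisson}
If $\chi$ and $K$ are homogeneous of degrees $n\geq2$ and $n'\geq2$, then
$$
\|\{\chi,K\}\|_\sH\leq(n+n'-2)\,\|\chi\|_\sC\|K\|_\sH\qquad\text{and}\qquad[\{\chi,K\}]\leq n'\,|\chi|\,[K].
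$$
\end{proposition}

\begin{proof}
The second bound follows from $\{\chi,K\}=\dd K(X_\chi)$, as symmetrization does not increase the norm of a multilinear form. For the first one, \eqref{eq:commutator} shows that the multilinear map associated with $\{\chi,K\}_t$ is the symmetrization of
$$
(n'-1)\,\widehat{K_t}\big(\widehat{\chi_t}(\mathbf u),\mathbf v\big)-(n-1)\,\widehat{\chi_t}\big(\widehat{K_t}(\mathbf u'),\mathbf v'\big),
$$
where $(\mathbf u,\mathbf v)$ and $(\mathbf u',\mathbf v')$ are two splittings of the arguments. Let all the arguments have norm at most $1$. Clearly,
$$
\int_0^1\big\|\widehat{\chi_t}\big(\widehat{K_t}(\mathbf u'),\mathbf v'\big)\big\|\,\dd t\leq|\chi|\,\|K\|_\sH.
$$
For the other term, we write $\widehat{\chi_t}(\mathbf u)=\widehat\chi(\mathbf u)+\int_0^tf(s)\,\dd s$, where $f(s):=\partial_s\widehat{\chi_s}(\mathbf u)$ satisfies $\int_0^1\|f(s)\|\,\dd s\leq\|\{Z_2,\chi\}\|_\sH$. By linearity and Fubini's theorem,
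\begin{align*}
\int_0^1\big\|\widehat{K_t}\big(\widehat{\chi_t}(\mathbf u),\mathbf v\big)\big\|\,\dd t
&\leq\int_0^1\big\|\widehat{K_t}\big(\widehat\chi(\mathbf u),\mathbf v\big)\big\|\,\dd t+\int_0^1\!\!\int_0^1\big\|\widehat{K_t}(f(s),\mathbf v)\big\|\,\dd t\,\dd s\\
&\leq\|K\|_\sH\big(|\chi|+\|\{Z_2,\chi\}\|_\sH\big).\qedhere
\end{align*}
\end{proof}

We now solve the cohomological equation. From now on, $M\geq\max A$.

\begin{lemma}\label{lem:coho}
There is an absolute constant $C_*\geq1$ with the following property. If $K$ is homogeneous of degree $n$ and $\delta:=\delta_n(A)>0$, there are homogeneous polynomials $\chi$ and $Z$ of degree $n$ such that
$$
\{\chi,Z_2\}+K=Z,\qquad\{J_A,Z\}=0,\qquad\|\chi\|_\sC\leq C_*\delta^{-1}\|K\|_\sH.
$$
\end{lemma}

\begin{proof}
Fix a real Schwartz function $\psi$ with $\int\psi=1$ whose Fourier transform $\mathcal F\psi$ vanishes for $|\xi|\geq1$. The function $m(t):=\int_{-\infty}^t\psi-\mathbf 1_{t>0}$ is bounded and rapidly decreasing. We set
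$$
Z:=\int_\R\delta\,\psi(\delta t)K_t\,\dd t,\qquad\chi:=\int_\R m(\delta t)K_t\,\dd t.
$$
Integrating by parts on each half-line gives
$$
\{Z_2,\chi\}=\int_\R m(\delta t)\,\partial_tK_t\,\dd t=K-Z.
$$
This is the required equation. It also gives $\|\{Z_2,\chi\}\|_\sH\leq(1+\|\psi\|_{L^1})\|K\|_\sH$. Cutting $\R$ into unit intervals and using $\delta\leq1$, we get
$$
|\chi|\leq\|K\|_\sH\sum_{k\in\Z}\ \sup_{t\in[k,k+1]}|m(\delta t)|\lesssim\delta^{-1}\|K\|_\sH.
$$

Finally, we expand $K$ in monomials in the coordinates of $u$, and their conjugates, in any orthonormal eigenbasis. Each monomial defines a word $w$, the signs recording the conjugations. It is multiplied by $e^{-it\Omega(w)}$ under $U(t)$, and by $e^{-2itq_A(w)}$ under the flow of $J_A$. Its coefficient in $Z$ is its coefficient in $K$ times $\mathcal F\psi(\Omega(w)/\delta)$. This factor vanishes if $q_A(w)\neq0$, so $\{J_A,Z\}=0$.
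\end{proof}

\section{Birkhoff normal form}\label{sec:BNF}

We say that a polynomial on $V_M$ has \emph{grade} $j$ if it is homogeneous of degree $n_j:=2+j(p-2)$. Thus $Z_2$ and $J_A$ have grade $0$, $P$ has grade $1$, and grades add under Poisson brackets. We use a formal Birkhoff normal form to correct $J_A$ into an approximate first integral.

\begin{theorem}\label{thm:NF}
There is $C_0>1$ such that the following holds for all $A$, all $M\geq\max A$ and all $R\geq1$ with $\delta:=\delta_{n_R}(A)>0$. There are polynomials $I_j$ of grade $j$, for $0\leq j\leq R$, such that $I_0=J_A$,
\begin{equation}\label{eq:integral}
\{H,I_0+\dots+I_R\}=\{P,I_R\},
\end{equation}
and
\begin{equation}\label{eq:Ibounds}
[I_1]\leq\frac{C_0}{\delta_p(A)},\qquad[I_j]\leq C_0\Big(\frac{C_0^R}{\delta}\Big)^{2j}.
\end{equation}
\end{theorem}

\begin{proof}
We work in the Lie algebra of formal series with respect to the grade. If $\chi=\chi_1+\dots+\chi_R$ with $\chi_j$ of grade $j$, then $e^{\ad_\chi}$ is an automorphism of this algebra.

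\medskip
\noindent\underline{$\star$ \emph{Construction of $\chi$.}}
For $1\leq j\leq R$, the component of grade $j$ of $e^{\ad_\chi}H$ is $\{\chi_j,Z_2\}+K^{(j)}$. Here $K^{(1)}=P$ and, for $j\geq2$,
\begin{multline*}
K^{(j)}=\sum_{k\geq1}\frac1{k!}\sum_{j_1+\dots+j_k=j-1}\ad_{\chi_{j_1}}\cdots\ad_{\chi_{j_k}}P\\
+\sum_{k\geq2}\frac1{k!}\sum_{j_1+\dots+j_k=j}\ad_{\chi_{j_1}}\cdots\ad_{\chi_{j_{k-1}}}\{\chi_{j_k},Z_2\},
\end{multline*}
where all the $j_i$ are positive. This expression only involves $\chi_1,\dots,\chi_{j-1}$. So we can define $\chi_j$ inductively by applying Lemma \ref{lem:coho} to $K^{(j)}$. Then the components of $e^{\ad_\chi}H$ of grade at most $R$ commute with $J_A$.

\medskip
\noindent\underline{$\star$ \emph{Size of $\chi$.}}
Set $\Theta:=C_*n_R2^R(1+\|P\|_\sH)\,\delta^{-1}$. We show by induction that
\begin{equation}\label{eq:chibound}
n_R\|\chi_j\|_\sC\leq\Theta^{2j-1}.
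\end{equation}
Assume this for the indices smaller than $j$. By Proposition \ref{prop:poisson}, each $\ad_{\chi_i}$ in the formula for $K^{(j)}$ multiplies the $\sH$-norm by at most $\Theta^{2i-1}$. Moreover $\|\{\chi_i,Z_2\}\|_\sH\leq\Theta^{2i-1}$. So each of the at most $2^j$ terms has norm at most $(1+\|P\|_\sH)\Theta^{2j-2}$, and
$$
\|K^{(j)}\|_\sH\leq2^R(1+\|P\|_\sH)\Theta^{2j-2}.
$$
This bound also holds for $j=1$. As $\delta_{n_j}(A)\geq\delta$, Lemma \ref{lem:coho} gives \eqref{eq:chibound}.

\medskip
\noindent\underline{$\star$ \emph{The modified super-action.}}
Let $I_j$ be the component of grade $j$ of $e^{-\ad_\chi}J_A$. The series
$$
\{H,e^{-\ad_\chi}J_A\}=e^{-\ad_\chi}\{e^{\ad_\chi}H,J_A\}
$$
has no component of grade at most $R$. In other words, $\{Z_2,I_0\}=0$ and $\{Z_2,I_j\}+\{P,I_{j-1}\}=0$ for $1\leq j\leq R$. Summing these relations gives \eqref{eq:integral}.

For $j\geq1$, $I_j$ is a sum of $2^{j-1}$ terms $\pm\frac1{k!}\ad_{\chi_{j_1}}\cdots\ad_{\chi_{j_k}}J_A$ with $j_1+\dots+j_k=j$. Since $[J_A]\leq\mu^{-1/2}$, Proposition \ref{prop:poisson} and \eqref{eq:chibound} give $[I_j]\leq\mu^{-1/2}(2\Theta)^{2j}$. By Lemma \ref{lem:P}, $2\Theta\leq C_0^R/\delta$ for some constant $C_0$. Finally, $I_1=-\{\chi_1,J_A\}$ and $|\chi_1|\leq C_*\|P\|_\sH/\delta_p(A)$. This proves \eqref{eq:Ibounds}.
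\end{proof}

\section{Proofs of the stability results}\label{sec:proofs}

\subsection{Global well-posedness}
Let $Y$ be the Banach space of paths $u:[0,1]\to H^{1/2}$ such that $U(-t)u(t)$ belongs to $W^{1,1}([0,1];H^{1/2})$, with the norm
$$
\|u\|_Y:=\|u(0)\|+\int_0^1\|\partial_t(U(-t)u(t))\|\,\dd t.
$$
By Minkowski's inequality, \eqref{eq:strichartz} implies $\|\Lambda^{-1}\Re u\|_{L^{p-1}L^{2p-2}}\lesssim\|u\|_Y$. Hence
\begin{equation}\label{eq:lip}
\int_0^1\|F(u)-F(v)\|\,\dd t\lesssim(\|u\|_Y+\|v\|_Y)^{p-2}\|u-v\|_Y.
\end{equation}
By a solution, we mean one which belongs to $Y$ on each unit time interval. For $d\leq2$, this is automatic for solutions in $C^0(\R;H^{1/2})$. The next statement is standard, and we include its proof because we need its last assertion.

\begin{proposition}\label{prop:GWP}
There is $C_2\geq1$ such that, if $\eps$ is small enough, \eqref{eq:schro} has a unique global solution. It preserves $H$ and satisfies, for all $t\in\R$,
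$$
\|u(t)\|\leq C_2\,\eps,\qquad\int_t^{t+1}\|F(u(s))\|\,\dd s\lesssim\eps^{p-1}.
$$
Moreover, $u_M:=\Pi_{\leq M}u$ solves $\partial_tu_M=X_H(u_M)+e_M$ in $V_M$, where $e_M\to0$ in $L^1_{\mathrm{loc}}(\R;H^{1/2})$ as $M\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:lip} and the contraction principle, small data generate a unique solution on $[0,1]$, with $\|u\|_Y\leq2\|u(0)\|$. By dominated convergence, $u_M\to u$ in $Y$. So \eqref{eq:lip} shows that $e_M=\Pi_{\leq M}(F(u)-F(u_M))$ tends to $0$ in $L^1([0,1];H^{1/2})$. Since $\frac{\dd}{\dd t}H(u_M)=\dd H(u_M)(e_M)$, letting $M\to\infty$ shows that $H$ is preserved. As $H(u)=\frac12\|u\|^2+O(\|u\|^p)$, the norm remains of order $\eps$, and the argument can be iterated in both time directions.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:countable}}
Both theorems follow from the next estimate, which holds for every mass.

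\begin{proposition}\label{prop:dyn}
There is $C_1>1$ such that, for all $A$ and all integers $r\geq1$, if $0<\eps\leq C_1^{-r}\delta_{n_{4r}}(A)^4$, then
$$
|t|\leq\eps^{-r}\quad\Rightarrow\quad|\E_A(t)-\E_A(0)|\leq C_1\,\delta_p(A)^{-1}\eps^p.
$$
\end{proposition}

\begin{proof}
We apply Theorem \ref{thm:NF} with $R=4r$ and any $M\geq\max A$. We set
$$
I:=I_0+\dots+I_R,\qquad\rho:=C_2\eps,\qquad\zeta:=(C_0^R/\delta)^2\rho^{p-2}.
$$
If $C_1$ is large enough, then Proposition \ref{prop:GWP} applies, $\eps\leq1/4$, and
$$
\zeta\leq\eps^{p-2-1/2}\leq\eps^{(p-2)/2}\leq1/2.
$$
By \eqref{eq:Ibounds}, we have $[I_j]\rho^{n_j}\leq C_0\rho^2\zeta^j$.

\medskip
\noindent\underline{\emph{$\triangleright$ The correction is small.}}
Since $J_A(u_M(t))=\E_A(t)$, we have for all $t$
$$
|I(u_M(t))-\E_A(t)|\leq[I_1]\rho^p+2C_0\rho^2\zeta^2\lesssim\delta_p(A)^{-1}\eps^p.
$$

\medskip
\noindent\underline{\emph{$\triangleright$ The drift is slow.}}
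By \eqref{eq:integral} and the identity $X_P(u_M)=\Pi_{\leq M}F(u)-e_M$,
$$
\frac{\dd}{\dd t}I(u_M)=\dd I_R(u_M)\big(\Pi_{\leq M}F(u)\big)+\dd(I-I_R)(u_M)(e_M).
$$
The first term is bounded by $n_RC_0\rho\,\zeta^R\|F(u)\|$. The second one is bounded by $\|e_M\|$ times a constant independent of $M$. Note that $\zeta^R\leq\eps^{2r}$ and $n_R\eps^r\lesssim1$. So, for $|t|\leq\eps^{-r}$, Proposition \ref{prop:GWP} yields
$$
\limsup_{M\to\infty}|I(u_M(t))-I(u_M(0))|\lesssim n_R\,\eps^{2r}(1+|t|)\,\eps^p\lesssim\eps^p.
$$
Together with the previous bound, this proves the proposition.
\end{proof}

Theorem \ref{thm:countable} is now immediate from Proposition \ref{prop:mass} (i). To prove Theorem \ref{thm:main}, let $\mu$ and $C$ be as in Proposition \ref{prop:mass} (ii), and set $\alpha:=4\kappa^{4p}$. Since $n_{4r}\leq4pr$, we have
$$
C_1^{-r}\delta_{n_{4r}}(A)^4\geq(C_1CN_A)^{-\alpha^r}\qquad\text{and}\qquad C_1\delta_p(A)^{-1}\leq(C_1CN_A)^\alpha.
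$$
So Theorem \ref{thm:main} holds with the constant $C_1C$. \qed

\subsection{Proof of Corollary \ref{cor:main}}
Let $c:=1/(3\log\alpha)$ and $r:=\lceil c\log\log\eps^{-1}\rceil$. If $\ell\leq L_\eps$ and $\eps$ is small, then $A=\{\ell(\ell+d-1)\}$ satisfies
$$
\alpha^r\log(CN_A)\leq\alpha(\log\eps^{-1})^{1/3}\cdot3(\log\eps^{-1})^{1/2}\leq\log\eps^{-1}.
$$
So Theorem \ref{thm:main} gives the first estimate. In the second one, the modes $\ell\leq L_\eps$ contribute $O(L_\eps^{2\alpha+2}\eps^p)$, which is $O_s(L_\eps^{2s-1}\eps^2)$. The other modes contribute $O(L_\eps^{2s-1}\eps^2)$, because $\sum_\ell\langle\ell\rangle\E_\ell(t)\lesssim\eps^2$. \qed

\section{Energy exchanges between high modes}\label{sec:unstable}

In this section, $p=4$, $g$ is a nonzero constant, $\mu>0$ is arbitrary, and $\|\cdot\|_q$ denotes the $L^q$ norm.

\subsection{An anisotropic Sobolev inequality}
Let $(\theta,\phi)$ be the colatitude and the longitude on $\Sp^2$. We denote by $\mathcal S_N$ the space of functions such that $f(\theta,\phi+\pi/N)=-f(\theta,\phi)$. Such a function only involves spherical harmonics $Y_\ell^m$ for which $m$ is an odd multiple of $N$. In particular $\ell\geq|m|\geq N$. We set
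$$
T(f)^2:=\|\nabla f\|_2^2-\|\partial_\phi f\|_2^2=\|\partial_\theta f\|_2^2+\|\cot\theta\,\partial_\phi f\|_2^2.
$$

\begin{lemma}\label{lem:aniso}
Every real $f\in H^1(\Sp^2)\cap\mathcal S_N$ satisfies $\|f\|_6^3\leq6N^{-1}\|f\|_2\|\nabla f\|_2\,T(f)$.
\end{lemma}

\begin{proof}
We follow Ladyzhenskaya's classical argument. By density, we may assume that $f$ is smooth. For fixed $\theta$, the function $|f|$ is $\pi/N$-periodic in $\phi$ and vanishes somewhere. Therefore
$$
a(\theta):=\sup_\phi|f|^3\leq\frac3{2N}\int_0^{2\pi}f^2|\partial_\phi f|\,\dd\phi.
$$
Moreover,
$$
b(\phi):=\sup_\theta\big(|f|^3\sin\theta\big)\leq\int_0^\pi f^2\big(3|\partial_\theta f|+|f\cot\theta|\big)\sin\theta\,\dd\theta.
$$
We use the Cauchy--Schwarz inequality, together with $\|\partial_\phi f/\sin\theta\|_2\leq\|\nabla f\|_2$ and $\|f\cot\theta\|_2\leq N^{-1}\|\cot\theta\,\partial_\phi f\|_2\leq T(f)$. We get
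$$
\|f\|_6^6\leq\int_0^\pi a\,\dd\theta\int_0^{2\pi}b\,\dd\phi\leq\frac3{2N}\|f\|_4^2\|\nabla f\|_2\cdot4\|f\|_4^2\,T(f).
$$
Since $\|f\|_4^4\leq\|f\|_2\|f\|_6^3$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unstable}}
Implicit constants do not depend on $N$ or $t$.

\medskip
\noindent\underline{\emph{$\triangleright$ The initial data.}}
For $j=0,1,2$, let $Y_j$ be the normalized harmonic $Y_{N+j}^N$ and let $\varpi_j:=\sqrt{(N+j+\frac12)^2+\mu-\frac14}$ be its frequency. Up to normalization, $Y_0,Y_1,Y_2$ are the products of $\sin^N\theta\,e^{iN\phi}$ with $1$, $\cos\theta$ and $(2N+3)\cos^2\theta-1$. Hence
$$
Y_j=(2\pi)^{-1/2}N^{1/4}h_{j,N}(\sqrt N\cos\theta)\,e^{iN\phi},
$$
where $h_{j,N}$ is real and $|h_{j,N}(y)|\lesssim\langle y\rangle^2e^{-y^2/2}$. As $N\to\infty$, these functions converge pointwise to nonzero multiples of $e^{-y^2/2}$, $ye^{-y^2/2}$ and $(2y^2-1)e^{-y^2/2}$. It follows that
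$$
\|Y_j\|_4^4\lesssim N^{1/2},\qquad\|Y_j\|_6\lesssim N^{1/6}.
$$
Moreover, since $\int_\R y^2(2y^2-1)e^{-2y^2}\dd y=\frac18\sqrt{\pi/2}\neq0$,
\begin{equation}\label{eq:coupling}
N^{-1/2}\int_{\Sp^2}Y_1^2\,\overline{Y_0}\,\overline{Y_2}\quad\text{has a nonzero limit as }N\to\infty.
\end{equation}
We choose
$$
u(0):=\eta\,(Y_0+Y_1),\qquad\eta:=N^{-3/4}.
$$
Then $\eps\approx\eta N^{1/2}=N^{-1/4}$ and $\E_{N+2}(0)=0$. The map $\Phi\mapsto-\Phi(\theta,\phi+\pi/N)$ is a symmetry of \eqref{eq:KG}. By uniqueness, $u(t)$, $\Phi(t)$ and $\Phi(t)^3$ belong to $\mathcal S_N$ for all $t$.

\medskip
\noindent\underline{\emph{$\triangleright$ A priori bounds.}}
By Proposition \ref{prop:GWP}, $\|\nabla\Phi\|_2\lesssim\eta N^{1/2}$. Hence $\|\Phi\|_2\lesssim\eta N^{-1/2}$ and, by the Gagliardo--Nirenberg inequality, $|P(u)|\lesssim\|\Phi\|_2^2\|\Phi\|_{H^1}^2\lesssim\eta^4$. Denoting by $u_{\ell,m}$ the coefficients of $u$ in the basis $(Y_\ell^m)$, we consider
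$$
Q(u):=\|u\|^2-\sum_{\ell,m}m|u_{\ell,m}|^2=\|\partial_t\Phi+\partial_\phi\Phi\|_2^2+T(\Phi)^2+\mu\|\Phi\|_2^2.
$$
The sum is the angular momentum. It is preserved because $g$ is constant, by the argument used for $H$ in Proposition \ref{prop:GWP}. So $Q+2P$ is preserved. As $\varpi_j-N=O(1)$, we have $Q(u(0))\lesssim\eta^2$, and therefore $T(\Phi(t))\lesssim\eta$ for all $t$. The same bounds hold for the linear solution $\Phi_0(t):=\Lambda^{-1}\Re\,U(t)u(0)$. Lemma \ref{lem:aniso} now gives
\begin{equation}\label{eq:L6}
\forall t\in\R,\qquad\|\Phi(t)\|_6^3+\|\Phi_0(t)\|_6^3\lesssim N^{-1}\eta^3.
\end{equation}
On $\mathcal S_N$, the operator $\Lambda^{-1}$ has norm at most $N^{-1/2}$ in $L^2$. Thus $\|F(u)\|_2\lesssim N^{-3/2}\eta^3=N^{-3}\eta$, and Duhamel's formula yields
\begin{equation}\label{eq:close}
\|\Phi(t)-\Phi_0(t)\|_2\lesssim N^{-1/2}\,|t|\,N^{-3}\eta.
\end{equation}

\medskip
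\noindent\underline{\emph{$\triangleright$ Growth of the third mode.}}
The function $z(t):=e^{it\varpi_2}\int u(t)\overline{Y_2}$ satisfies $z(0)=0$, $|z|^2\leq\E_{N+2}$ and
$$
\dot z=ig\,\varpi_2^{-1/2}e^{it\varpi_2}\int_{\Sp^2}\Phi^3\,\overline{Y_2}.
$$
By \eqref{eq:L6} and \eqref{eq:close}, replacing $\Phi$ by $\Phi_0$ in this formula produces an error of order at most
\begin{align*}
N^{-1/2}\|\Phi-\Phi_0\|_2\big(\|\Phi\|_6^2+\|\Phi_0\|_6^2\big)\|Y_2\|_6&\lesssim|t|\,N^{-4}\eta\cdot N^{-2/3}\eta^2\cdot N^{1/6}\\
&=|t|\,N^{-6}\eta.
\end{align*}
We have $\Phi_0=\Re v$ with $v=\eta\sum_{j=0,1}\varpi_j^{-1/2}e^{-it\varpi_j}Y_j$. The part of $\Phi_0^3$ with angular frequency $N$ is $\frac38v^2\overline v$. Hence
$$
\dot z=ig\,\eta N^{-3}\sum_{a,b,c\in\{0,1\}}\gamma_{abc}\,e^{it\Omega_{abc}}+O(|t|\,N^{-6}\eta),
$$
where $\Omega_{abc}:=\varpi_2-\varpi_a-\varpi_b+\varpi_c$ and
$$
\gamma_{abc}:=\frac38\,N^{3/2}(\varpi_a\varpi_b\varpi_c\varpi_2)^{-1/2}\int_{\Sp^2}Y_aY_b\overline{Y_c}\,\overline{Y_2}=O(1).
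$$
If $(a,b,c)\neq(1,1,0)$, then $\Omega_{abc}=2-a-b+c+o(1)\geq1/2$, and the corresponding exponential has a bounded primitive. On the other hand, $\Omega_{110}$ is a second difference of $x\mapsto\sqrt{x^2+\mu-1/4}$, so $\Omega_{110}=O(N^{-3})$. Integrating up to $t_N:=\tau N^3$, with $0<\tau\leq1$, we find
$$
z(t_N)=\eta\,\big(ig\,\gamma_{110}\,\tau+O(\tau^2)+O(N^{-3})\big).
$$
By \eqref{eq:coupling}, $\gamma_{110}$ has a nonzero limit. We fix $\tau$ small enough and then take $N$ large. We obtain $|z(t_N)|\gtrsim\eta$, and so
$$
N\,\E_{N+2}(t_N)\gtrsim N\eta^2\approx\eps^2,\qquad t_N\approx N^3\approx\eps^{-12}.\eqno\qed
$$

\subsection{The loss in Theorem \ref{thm:main}}
We end by showing that some growth with respect to $A$ is needed in Theorem \ref{thm:main}, even when $\eps$ is extremely small.

\begin{proposition}\label{prop:S4}
Let $\M=\Sp^4$. There is $c>0$ such that, for every large $\ell$, there are solutions with $\eps$ arbitrarily small which satisfy
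$$
|\E_{\ell+1}(t)-\E_{\ell+1}(0)|\geq c\,\ell^{1/2}\eps^4\qquad\text{at }t=c\,\ell^3.
$$
\end{proposition}

\begin{proof}
Let $f_k$ be the normalized positive multiple of the harmonic $(x_1+ix_2)^k$, and let $\varpi_k$ be its frequency. Since $\int_{\Sp^4}|x_1+ix_2|^{2k}\approx k^{-3/2}$, we have $\int f_\ell^2\,\overline{f_{\ell-1}}\,\overline{f_{\ell+1}}\approx\ell^{3/2}$. Take $u(0)=a(f_{\ell-1}+f_\ell+if_{\ell+1})$, so that $\eps\approx a\ell^{1/2}$. We let $a\to0$ with $\ell$ and $t$ fixed. By \eqref{eq:lip}, replacing $u$ by the linear solution in the identity
$$
\E_{\ell+1}(t)-\E_{\ell+1}(0)=\int_0^t\dd J_A(u)(F(u))\,\dd s,\qquad A=\{(\ell+1)(\ell+4)\},
$$
produces an error $O_{\ell,t}(a^6)$. As above, with $v=\Lambda^{-1}U(s)u(0)$, only the terms of $\frac38v^2\overline v$ with angular frequency $\ell+1$ matter. Those of the form $|f_k|^2f_{\ell+1}$ do not contribute, because they only rotate the phase of the mode. The remaining term is $f_\ell^2\,\overline{f_{\ell-1}}$, and it gives
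\begin{multline*}
\E_{\ell+1}(t)-\E_{\ell+1}(0)\\
=\frac{3g\,a^4}{4\varpi_\ell\sqrt{\varpi_{\ell-1}\varpi_{\ell+1}}}\Big(\int_{\Sp^4}f_\ell^2\,\overline{f_{\ell-1}}\,\overline{f_{\ell+1}}\Big)\int_0^t\cos(s\Omega)\,\dd s+O_{\ell,t}(a^6),
\end{multline*}
where $\Omega=\varpi_{\ell+1}-2\varpi_\ell+\varpi_{\ell-1}=O(\ell^{-3})$. For $t=c\ell^3$ with $c$ small, the main term has size $a^4\ell^{5/2}\approx\ell^{1/2}\eps^4$.
\end{proof}

\begin{thebibliography}{BDGS07}

\bibitem[AK22]{AK22} C. Abou Khalil, \emph{Birkhoff normal form in low regularity for the nonlinear quantum harmonic oscillator}, arXiv:2211.13076.

\bibitem[AKB24]{AKB24} C. Abou Khalil, J. Bernier, \emph{Almost conservation of the harmonic actions for fully discretized nonlinear Klein--Gordon equations at low regularity}, arXiv:2406.12363.

\bibitem[Bam03]{Bam03} D. Bambusi, \emph{Birkhoff normal form for some nonlinear PDEs}, Comm. Math. Phys. 234 (2003), 253--285.

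\bibitem[BBGI25]{BBGI25} D. Bambusi, J. Bernier, B. Gr\'ebert, R. Imekraz, \emph{Almost global existence for Hamiltonian PDEs on compact manifolds}, arXiv:2502.17969.

\bibitem[BDGS07]{BDGS07} D. Bambusi, J.-M. Delort, B. Gr\'ebert, J. Szeftel, \emph{Almost global existence for Hamiltonian semilinear Klein--Gordon equations with small Cauchy data on Zoll manifolds}, Comm. Pure Appl. Math. 60 (2007), 1665--1690.

\bibitem[BG21]{BG21} J. Bernier, B. Gr\'ebert, \emph{Birkhoff normal forms for Hamiltonian PDEs in their energy space}, arXiv:2102.09852.

\bibitem[BGRi21]{BGRi21} J. Bernier, B. Gr\'ebert, G. Rivi\`ere, \emph{Dynamics of nonlinear Klein--Gordon equations in low regularity on $\Sp^2$}, arXiv:2109.02267.

\bibitem[BGRo23]{BGRo23} J. Bernier, B. Gr\'ebert, T. Robert, \emph{Dynamics of quintic nonlinear Schr\"odinger equations in $H^{2/5^+}(\mathbb T)$}, arXiv:2305.05236.

\bibitem[Bou96]{Bou96} J. Bourgain, \emph{Construction of approximative and almost periodic solutions of perturbed linear Schr\"odinger and wave equations}, Geom. Funct. Anal. 6 (1996), 201--230.

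\bibitem[BGT02]{BGT02} N. Burq, P. G\'erard, N. Tzvetkov, \emph{An instability property of the nonlinear Schr\"odinger equation on $S^d$}, Math. Res. Lett. 9 (2002), 323--335.

\bibitem[CDM23]{CDM23} F. Cacciafesta, E. Danesi, L. Meng, \emph{Strichartz estimates for the half wave/Klein--Gordon and Dirac equations on compact manifolds without boundary}, arXiv:2303.05841.

\bibitem[CHL08]{CHL08} D. Cohen, E. Hairer, C. Lubich, \emph{Long-time analysis of nonlinearly perturbed wave equations via modulated Fourier expansions}, Arch. Ration. Mech. Anal. 187 (2008), 341--368.

\bibitem[CdV79]{CdV79} Y. Colin de Verdi\`ere, \emph{Sur le spectre des op\'erateurs elliptiques \`a bicaract\'eristiques toutes p\'eriodiques}, Comment. Math. Helv. 54 (1979), 508--522.

\bibitem[DS04]{DS04} J.-M. Delort, J. Szeftel, \emph{Long-time existence for small data nonlinear Klein--Gordon equations on tori and spheres}, Int. Math. Res. Not. 2004, no. 37, 1897--1966.

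\bibitem[GG78]{GG78} A. Giorgilli, L. Galgani, \emph{Formal integrals for an autonomous Hamiltonian system near an equilibrium point}, Celestial Mech. 17 (1978), 267--280.

\bibitem[HW05]{HW05} M. B. Hastings, X.-G. Wen, \emph{Quasiadiabatic continuation of quantum states: the stability of topological ground-state degeneracy and emergent gauge invariance}, Phys. Rev. B 72 (2005), 045141.

\bibitem[Kap90]{Kap90} L. Kapitanski, \emph{Some generalizations of the Strichartz--Brenner inequality}, Leningrad Math. J. 1 (1990), 693--726.

\bibitem[Tao06]{Tao06} T. Tao, \emph{Nonlinear dispersive equations: local and global analysis}, CBMS Regional Conference Series in Mathematics 106, AMS, 2006.

\bibitem[Wei77]{Wei77} A. Weinstein, \emph{Asymptotics of eigenvalue clusters for the Laplacian plus a potential}, Duke Math. J. 44 (1977), 883--892.

\end{thebibliography}

\end{document}
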